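\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bfa}{\mathbf{A}}\newcommand{\bfb}{\mathbf{B}}
\newcommand{\bfx}{\mathbf{X}}\newcommand{\bfy}{\mathbf{Y}}
\newcommand{\ba}{\mathbf{a}}\newcommand{\bb}{\mathbf{b}}
\newcommand{\bu}{\mathbf{u}}\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}\newcommand{\bx}{\mathbf{x}}
\newcommand{\las}{\mathrm{Las}}\newcommand{\fold}{\mathrm{Fold}}
\newcommand{\pcsp}{\mathrm{PCSP}}\newcommand{\pvcsp}{\mathrm{PVCSP}}
\newcommand{\opt}{\operatorname{Opt}}\newcommand{\val}{\operatorname{Val}}
\newcommand{\tp}{\operatorname{tp}}\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pe}{\widetilde{\mathbb{E}}}
\newcommand{\cR}{\mathcal{R}}\newcommand{\cI}{\mathcal{I}}\newcommand{\cW}{\mathcal{W}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

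\title{Beyond the Lasserre hierarchy:\\ Weisfeiler-Leman and rational relaxations of\\ (Promise Valued) Constraint Satisfaction Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the Weisfeiler-Leman hierarchy with the Lasserre (sum-of-squares) hierarchy as relaxations of homomorphism. For every level of the Lasserre hierarchy we give a polynomial-time algorithm, definable in fixed-point logic with counting, that either returns an exact rational solution of the relaxation or correctly reports that there is no homomorphism. It follows that every Promise (Valued) Constraint Satisfaction Problem decided by some level of the hierarchy is in P, even though exact semidefinite feasibility is not known to be.

We then show that the algorithm is strictly stronger than the whole hierarchy. Already at the second level it refutes a family of Boolean instances of size $n$, and every instance to which they map, while Lasserre needs $\Omega(n^{1/4})$ levels. Hence the decomposition theorem of Barto, Butti and Dalmau has no higher-dimensional analogue for Sherali-Adams or for Lasserre. Moreover, some promise problem with a Boolean left-hand template and a countable right-hand template is definable in fixed-point logic with counting, but is decided by no level of the Lasserre hierarchy.
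\end{abstract}

\section{Introduction}

\paragraph{Relaxations of homomorphism and isomorphism.}
A relaxation of isomorphism gives rise to a relaxation of homomorphism. Write $\equiv_k$ for equivalence in the $k$-variable counting logic, which is what the Weisfeiler-Leman algorithm of the corresponding dimension computes. We may then ask whether an instance $\bfx$ can be joined to a template $\bfa$ by a chain in which every step is a homomorphism or an $\equiv_k$-equivalence. Barto, Butti and Dalmau~\cite{BBD} settled the lowest level. Their decomposition theorem says that a chain of homomorphisms and fractional isomorphisms exists precisely when the first level of the Sherali-Adams hierarchy is feasible. They deduced that a Promise Valued CSP is invariant under fractional isomorphism if and only if this linear program decides it. At higher levels they showed that a chain implies feasibility, but their converse uses chains between auxiliary structures built from tuples.

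It is natural to expect that some convex hierarchy describes chains at all levels, the Lasserre hierarchy~\cite{Las} being the obvious candidate. For isomorphism, the Weisfeiler-Leman, Sherali-Adams and Lasserre hierarchies agree up to a constant factor in the level~\cite{AM,AF,RS}. For CSPs with a fixed finite template, each of the three solves exactly the problems of bounded width~\cite{ABD,BK,TZ}.

\paragraph{The Lasserre hierarchy for promise problems.}
Promise CSPs (PCSPs) are much less understood. Linear programming is stronger for them than local consistency~\cite{AD}, and the power of individual algorithms is an active subject~\cite{Zhuk,BHZ}. Semidefinite relaxations of PCSPs were studied by Brakensiek, Guruswami and Sandeep~\cite{BGS} and by Ciardo and \v{Z}ivn\'y~\cite{CZ1,CZ2}; see also~\cite{BCGPZ}.

These relaxations raise a difficulty that linear programs do not. A relaxation decides a PCSP if its \emph{exact} feasibility implies that the weak form of the instance is satisfiable. Exact semidefinite feasibility is not known to be in P~\cite{Ramana}, and approximate solvers may miss an infeasibility that is doubly exponentially small. This difficulty is present for sum-of-squares even over Boolean variables, where proofs of constant degree can require coefficients of exponential bit length~\cite{OD,RW,Hak}. So it does not follow from the definitions that a PCSP decided by a semidefinite program is tractable. Likewise, the known definability results in fixed-point logic with counting (FPC) concern approximate solutions~\cite{DW,AF}. Exact feasibility was shown to be definable in infinitary counting logic~\cite{AF}, which gives no algorithm.

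We address both matters by asking for solutions of the Lasserre relaxation that are \emph{rational}.

\subsection{Contributions}

\paragraph{1. An exact polynomial-time algorithm.}
For every $t$ we give a polynomial-time algorithm that accepts every satisfiable instance, and that accepts only after finding a rational solution of level $t$ of the Lasserre hierarchy (Theorem~\ref{thm:alg}). Its answer is invariant under $\equiv_{3t}$ and definable in FPC. Therefore every PCSP decided by the basic semidefinite program, or by any level of the hierarchy, is in P and in FPC (Corollary~\ref{cor:pcsp}). Promise Valued CSPs decided by the hierarchy are in P as well (Corollary~\ref{cor:pvcsp}). The same argument recognises in polynomial time the unsatisfiability of any Boolean polynomial system that has a sum-of-squares refutation of a given constant degree, however large its coefficients (Corollary~\ref{cor:sos}).

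The algorithm combines two classical tools. One is the theorem of Gr\"otschel, Lov\'asz and Schrijver~\cite{GLS} on polytopes given by oracles, which we apply to the convex hull of the solutions with small denominators. The other is the reduction of a semidefinite program by a matrix algebra~\cite{KPS}. We are not aware of an earlier derivation of these consequences.

\paragraph{2. Weisfeiler-Leman is strictly stronger than Lasserre.}
We construct Boolean instances $\bfx_N$ asserting that the integer $N$ is a perfect square. If it is not, then $\sqrt N/8$ levels of Lasserre fail to refute $\bfx_N$, and yet the second level has no rational solution (Theorem~\ref{thm:sep}). Rational feasibility is preserved along chains. Hence no chain of homomorphisms and $\equiv_6$-equivalences joins $\bfx_N$ to the template, and there is a PCSP in FPC that no level of Lasserre decides (Corollary~\ref{cor:sep}).

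The lower bound builds on Grigoriev's knapsack functional~\cite{Gri}. It follows the idea, developed in~\cite{Pot}, of giving a non-integral value to a parameter of a genuine distribution. That real and rational sums of squares can differ is known from Scheiderer~\cite{Sch}. What is new here is a difference that survives at polynomially many levels and is visible to counting logic.

The right-hand template in our separation is countably infinite. We do not know whether FPC and the Lasserre hierarchy can be separated when both templates are finite.

\paragraph{Paper organisation.}
Section~\ref{sec:prelims} fixes the definitions. In Section~\ref{sec:fold} we reduce the Lasserre relaxation to a program that depends only on the Weisfeiler-Leman invariant of the instance. Section~\ref{sec:alg} contains the algorithm and Section~\ref{sec:sep} the separation.

\section{Preliminaries}\label{sec:prelims}

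\paragraph{Notation.}
We write $[n]=\{1,\dots,n\}$ and $(r)_j=r(r-1)\cdots(r-j+1)$. Tuples are in boldface and juxtaposition denotes concatenation. For a $j$-tuple $\bx$ and $\pi:[j]\to[j]$, we set $\bx\pi=(x_{\pi(1)},\dots,x_{\pi(j)})$.

\paragraph{Promise problems.}
Signatures are finite and relational, and $\bfx\to\bfa$ means that there is a homomorphism from $\bfx$ to $\bfa$. Structures are finite, except that the right-hand template $\bfb$ of a PCSP may be infinite. If $\bfa\to\bfb$, then $\pcsp(\bfa,\bfb)$ is the problem of telling instances with $\bfx\to\bfa$ from instances with $\bfx\not\to\bfb$. It is \emph{in FPC} if some FPC sentence holds in all of the former and in none of the latter. In that case it is also in P.

In a valued template each relation is a cost function with values in $\mathbb{Q}\cup\{\infty\}$, and in a valued instance each tuple has a non-negative rational weight. As in~\cite{BBD}, $\opt(\bfx,\bfa)$ is the minimum of $\sum_R\sum_{\bx}R^{\bfx}(\bx)R^{\bfa}(h(\bx))$ over all $h:X\to A$. The problem $\pvcsp(\bfa,\bfb)$ is to tell $\opt(\bfx,\bfa)\le\theta$ from $\opt(\bfx,\bfb)>\theta$, where the rational threshold $\theta$ is part of the input.

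\paragraph{Counting logic.}
We write $\bfx\equiv_k\bfx'$ if the two structures satisfy the same sentences of $C^k$, the $k$-variable logic with counting quantifiers. When $k$ is at least the maximum arity, this is the relation $\equiv_k$ of~\cite{BBD}. The \emph{type} $\tp(\bx)$ of a tuple of length at most $k$ is the set of $C^k$-formulae that it satisfies. We use the following standard facts, for which see~\cite{Otto}.
\begin{itemize}
\item The type of $\bx$ determines the equalities and relations among its entries, the type of each $\bx\pi$, and the number of extensions of $\bx$ to a tuple of any given type of length at most $k$.
\item $\equiv_k$-equivalent structures have the same number of tuples of each type.
\item An FPC formula defines a linear order on the types realised in a structure, and the order is the same in $\equiv_k$-equivalent structures.
\item FPC can express every polynomial-time property of an ordered structure that it defines on its number sort (the Immerman-Vardi theorem).
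\end{itemize}

\paragraph{The Lasserre hierarchy.}
Let $2t$ be at least the maximum arity. The system $\las^t(\bfx,\bfa)$ has a real variable $y(\bx;\ba)$ for each $\bx\in X^{2t}$ and $\ba\in A^{2t}$, subject to the following conditions.
\begin{enumerate}
\item[(L1)] For each $\bx$, $y(\bx;\cdot)$ is a probability distribution. It is supported on those $\ba$ for which $x_i\mapsto a_i$ is a well-defined homomorphism from the substructure induced by the entries of $\bx$.
\item[(L2)] $y(\bx\pi;\bb)=\sum_{\ba:\,\ba\pi=\bb}y(\bx;\ba)$ for all $\bx$, $\bb$ and $\pi:[2t]\to[2t]$.
\item[(L3)] The matrix $M(y)$, indexed by $X^t\times A^t$, with entries $M(y)[(\bu,\ba),(\bv,\bb)]=y(\bu\bv;\ba\bb)$, is positive semidefinite.
\end{enumerate}
Conditions (L1) and (L2) are Sherali-Adams conditions. They give consistent distributions on all sets of at most $2t$ variables, so we also write $y(\bx;\ba)$ for shorter tuples. For $t$ at least the maximum arity, $\las^t$ is at least as strong as the basic semidefinite program of~\cite{BGS}. We say that $\las^t$ \emph{decides} $\pcsp(\bfa,\bfb)$ if $\bfx\to\bfb$ whenever $\las^t(\bfx,\bfa)$ is feasible.

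A homomorphism $\bfx\to\bfa$ gives a solution with values in $\{0,1\}$. Solutions also pull back: if $h:\bfx\to\bfy$ and $y$ solves $\las^t(\bfy,\bfa)$, then
\begin{equation}\label{eq:pull}
(\bx;\ba)\mapsto y(h(\bx);\ba)
\end{equation}
solves $\las^t(\bfx,\bfa)$.

For valued structures, the homomorphism condition in (L1) asks that tuples of positive weight be sent to tuples of finite cost. The value of a solution is
\[
\val(y)=\sum_R\sum_{\bx}R^{\bfx}(\bx)\sum_{\ba}y(\bx;\ba)R^{\bfa}(\ba),\qquad\text{with }0\cdot\infty=0 .
\]
Here $\las^t$ \emph{decides} $\pvcsp(\bfa,\bfb)$ if $\opt(\bfx,\bfb)\le\val(y)$ for every instance $\bfx$ and every solution $y$.

\section{Folding the Lasserre hierarchy}\label{sec:fold}

In this section types are taken in $C^{3t}$, and $\tau,\tau',\rho$ range over the types of $2t$-tuples realised in $\bfx$. Arguments of the kind below appear in~\cite{KPS,DW,AF,RS}. We give the details because we have to keep track of denominators.

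Call $y$ \emph{invariant} if $y(\bx;\ba)=z(\tp(\bx);\ba)$ for some function $z$. Let $N_\tau$ be the $X^t\times X^t$ matrix whose entry $(\bu,\bv)$ is $1$ if $\tp(\bu\bv)=\tau$, and $0$ otherwise. The entry $(\bu,\bw)$ of $N_\tau N_{\tau'}$ counts extensions of $\bu\bw$ to $3t$-tuples, so it depends only on $\tp(\bu\bw)$. Thus the span of the $N_\tau$ is closed under products. It is also closed under transposition and contains the identity. The same then holds for
\[
\cW=\Big\{\sum_\tau N_\tau\otimes Z_\tau \;:\; Z_\tau\in\mathbb{R}^{A^t\times A^t}\Big\}.
\]
In particular, if $M\in\cW$ is symmetric, then the orthogonal projection $\Pi$ onto the sum of its eigenspaces with negative eigenvalue belongs to $\cW$, because $\Pi$ is a polynomial in $M$.

The \emph{folded program} $\fold^t(\bfx,\bfa)$ has variables $z(\tau;\ba)$. It consists of (L1) and (L2), rewritten in terms of types, and the condition that the matrix
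\[
G(z)[(\tau,\ba),(\tau',\bb)]=\sum_\rho z(\rho;\ba\bb)\,\tr(N_\tau^TN_\rho N_{\tau'}),\qquad \ba,\bb\in A^t,
\]
be positive semidefinite. Each trace counts the $3t$-tuples satisfying a condition on types. Therefore, when the types are listed in their canonical order, $\equiv_{3t}$-equivalent instances have \emph{identical} folded programs. For fixed $\bfa$, FPC defines this program on its number sort.

\begin{lemma}\label{le:fold}
\begin{enumerate}
\item The solutions of $\fold^t(\bfx,\bfa)$ correspond exactly to the invariant solutions of $\las^t(\bfx,\bfa)$.
\item If $y$ solves $\las^t(\bfx,\bfa)$, then so does the invariant function $\bar y$, where $\bar y(\bx;\ba)$ is the average of $y(\bx';\ba)$ over all $\bx'$ of the same type as $\bx$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $y$ be invariant, with associated function $z$, and suppose that (L1) and (L2) hold. Then $M=M(y)$ is symmetric and lies in $\cW$. For a vector $c=(c_{\tau,\ba})$ put $C=\sum c_{\tau,\ba}\,N_\tau\otimes e_{\ba}$, where $e_\ba$ is a standard basis column vector. Then $c^TG(z)c=\tr(C^TMC)$. So $M\succeq0$ implies $G(z)\succeq0$.

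Conversely, suppose that $M$ has a negative eigenvalue and let $\Pi\in\cW$ be as above. Each block $C_\bb=\Pi(I\otimes e_\bb)$ has the form of $C$, and $\sum_\bb\tr(C_\bb^TMC_\bb)=\tr(\Pi M\Pi)<0$. Hence $G(z)$ is not positive semidefinite.

(2) Condition (L1) is preserved because the support allowed for $\bx$ depends only on its type. The map $\bx'\mapsto\bx'\pi$ sends the tuples of type $\tp(\bx)$ onto the tuples of type $\tp(\bx\pi)$, with fibres of equal size. So averaging (L2) for $y$ gives (L2) for $\bar y$.

Finally, $M(\bar y)$ is the orthogonal projection of $M(y)$ onto $\cW$ for the trace inner product. Let $\Pi\in\cW$ project onto the negative eigenspaces of $M(\bar y)$. Then $\tr(\Pi M(\bar y))=\tr(\Pi M(y))\ge0$, which forces $\Pi=0$.
\end{proof}

Averaging takes rational solutions to rational solutions. This gives the following necessary condition for a decomposition.

\begin{corollary}\label{cor:chain}
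Suppose that $\bfx=\bfy_0,\bfy_1,\dots,\bfy_m=\bfa$, where for each $i<m$ we have $\bfy_i\to\bfy_{i+1}$ or $\bfy_i\equiv_{3t}\bfy_{i+1}$. Then $\las^t(\bfx,\bfa)$ has a rational solution.
\end{corollary}

\begin{proof}
The identity map gives a rational solution for $\bfy_m$. We move it backwards along the chain. For a homomorphism we use \eqref{eq:pull}. For an equivalence we use Lemma~\ref{le:fold} and the fact that the two folded programs coincide.
\end{proof}

\section{An exact polynomial-time algorithm}\label{sec:alg}

\subsection{Rational points of spectrahedra}

A \emph{separation oracle} for $P\subseteq\mathbb{R}^m$ takes a point $z\in\mathbb{Q}^m$. It either confirms that $z\in P$, or returns $c\in\mathbb{Q}^m$ such that $c^Tz'<c^Tz$ for all $z'\in P$. We use the following theorem, in which $P$ need not be full-dimensional.

\begin{theorem}[{\cite[Theorem 6.4.1 and Lemma 6.2.4]{GLS}}]\label{thm:gls}
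Let $P\subseteq\mathbb{R}^m$ be a possibly empty polytope whose vertices are rational and have encoding length at most $\nu$. Suppose that we are given $m$, $\nu$ and a separation oracle for $P$, whose answers have length bounded by a fixed polynomial in $\nu$ and the length of the query. Then, in time polynomial in $m+\nu$, we can find a rational point of $P$ or determine that $P$ is empty.
\end{theorem}

By a \emph{spectrahedron} we mean a set $K\subseteq\mathbb{R}^m$ given by linear equations and inequalities, together with a condition $G(z)\succeq0$ for an affine map $G$ into symmetric matrices. All coefficients are rational. (For the folded program, $G(z)$ is symmetric whenever (L2) holds, so we may replace it by its symmetric part.) Say that a point is \emph{$D$-simple} if all of its coordinates are rationals in $[0,1]$ with denominator at most $D$.

\begin{lemma}\label{le:point}
There is a polynomial-time algorithm which, given a spectrahedron $K$ and an integer $D$ in binary, either returns a rational point of $K$ or correctly reports that $K$ has no $D$-simple point.
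\end{lemma}

\begin{proof}
The set $K$ has an exact polynomial-time separation oracle. Given a rational $z$, we first check the linear conditions. Symmetric Gaussian elimination then either confirms that $G(z)\succeq0$, or finds a rational vector $v$ of polynomial length with $v^TG(z)v<0$. In the latter case $v^TG(\cdot)v\ge0$ is a linear inequality that holds on $K$ and fails at $z$.

Let $P\subseteq K$ be the convex hull of the finitely many $D$-simple points of $K$. Its vertices have encoding length $O(m\log 2D)$. Choose $\nu$ polynomially large, and at least as large as both this bound and the description of $K$. Consider the following separation oracle for $P$. On a query $z\notin K$ it gives the answer of the oracle for $K$, which is valid because $P\subseteq K$. On a query $z\in K$ it confirms membership in $P$, or returns a violated inequality from a fixed description of $P$ by inequalities of polynomial length.

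We do not know how to compute the answers of the second kind, but we never need them. Run the algorithm of Theorem~\ref{thm:gls} with this oracle, and stop as soon as it queries a point of $K$. That point is rational, and we return it. If there is no such query, then we have simulated the entire run. It ends with a rational point of $P\subseteq K$, which we return, or with the correct conclusion that $P$ is empty.
\end{proof}

The algorithm does not decide whether $K$ is empty. If $K$ has rational points but no $D$-simple point, either outcome may occur. For promise problems this is harmless.

\subsection{The algorithm and its consequences}

\begin{theorem}\label{thm:alg}
Fix a signature, and fix $t$ such that $2t$ is at least its maximum arity. There is a polynomial-time algorithm which, given $\bfx$ and $\bfa$, accepts or rejects, and has the following properties.
\begin{enumerate}
\item If $\bfx\to\bfa$, then it accepts.
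\item If it accepts, then it outputs a rational solution of $\las^t(\bfx,\bfa)$.
\item If $\bfx\equiv_{3t}\bfx'$, then it accepts $(\bfx,\bfa)$ if and only if it accepts $(\bfx',\bfa)$.
\item For fixed $\bfa$, the class of accepted instances is definable in FPC.
\end{enumerate}
\end{theorem}

\begin{proof}
Compute $\fold^t(\bfx,\bfa)$, with the types in their canonical order, and apply Lemma~\ref{le:point} with $D=|X|^{2t}$. Accept if a point is returned. By Lemma~\ref{le:fold}(1) this point gives a rational solution of $\las^t(\bfx,\bfa)$, which proves (2).

If $\bfx\to\bfa$, there is a solution $y$ with values in $\{0,1\}$. Each value of $\bar y$ is an average of at most $D$ values of $y$. By Lemma~\ref{le:fold} the folded program therefore has a $D$-simple solution, and (1) follows.

The answer is a polynomial-time function of $|X|$ and of the folded program. Both are determined by the $\equiv_{3t}$-class of $\bfx$, which gives (3). Both are defined by FPC on its number sort, which gives (4) by the Immerman-Vardi theorem.
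\end{proof}

\begin{corollary}\label{cor:pcsp}
If $\pcsp(\bfa,\bfb)$ is decided by some level of the Lasserre hierarchy, in particular if it is decided by the basic semidefinite program, then it is in FPC and hence in P.
\end{corollary}

\begin{proof}
The algorithm accepts if $\bfx\to\bfa$. If it accepts, then $\las^t(\bfx,\bfa)$ is feasible and so $\bfx\to\bfb$.
\end{proof}

\begin{corollary}\label{cor:pvcsp}
If $\pvcsp(\bfa,\bfb)$ is decided by some level of the Lasserre hierarchy, then it is in P.
\end{corollary}

\begin{proof}
Add the linear inequality $\val(y)\le\theta$ to $\las^t(\bfx,\bfa)$ and apply Lemma~\ref{le:point} with $D=1$. If $\opt(\bfx,\bfa)\le\theta$, then an optimal assignment gives a $1$-simple point, so a point is returned. If a point $y$ is returned, then $\opt(\bfx,\bfb)\le\val(y)\le\theta$.
\end{proof}

The argument is not specific to CSPs. Consider a system of polynomial equations $p_i=0$ and inequalities $q_j\ge0$, of degree at most $d$ and with rational coefficients, that includes the equation $x^2-x=0$ for each variable $x$. A \emph{pseudo-expectation of degree $d$} is a linear functional $\pe$ on the polynomials of degree at most $d$ such that $\pe[1]=1$, $\pe[fp_i]=0$, $\pe[f^2]\ge0$ and $\pe[f^2q_j]\ge0$, whenever these expressions have degree at most $d$.

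\begin{corollary}\label{cor:sos}
For each $d$ there is a polynomial-time algorithm which, given such a system, returns a rational pseudo-expectation of degree $d$ or correctly reports that the system has no solution. It gives the second answer whenever the system has a sum-of-squares refutation of degree $d$.
\end{corollary}

\begin{proof}
The pseudo-expectations form a spectrahedron of polynomial size, whose coordinates are their values on monomials. Evaluation at a solution is a $1$-simple point. Apply Lemma~\ref{le:point}. A refutation of degree $d$ shows that the spectrahedron is empty, so in that case no point can be returned.
\end{proof}

The algorithm does not produce the refutation, which is how it avoids the lower bounds on coefficients in~\cite{RW,Hak}.

\section{Weisfeiler-Leman versus Lasserre}\label{sec:sep}

\subsection{The separation theorem}

From now on $\bfa$ has universe $\{0,1\}$ and three relations, defined by equations over the integers:
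\[
\mathrm{One}(v):\ v=1,\qquad \mathrm{Sum}(v_1,v_2,v_3):\ v_1+v_2=v_3,\qquad \mathrm{And}(v_1,v_2,v_3):\ v_1v_2=v_3 .
\]
Let $N$ be a positive integer that is not a square. Put $r=\sqrt N$, $n=2\lceil r\rceil$ and $U=[n]^2$. The instance $\bfx_N$ asks for a set $S\subseteq[n]$ and a bijection between $S\times S$ and $[N]$. It has Boolean variables $x_i$ for $i\in[n]$ and $z_{a,k}$ for $a\in U$ and $k\in[N]$, and it expresses the equations
\begin{equation}\label{eq:system}
\sum_{a\in U}z_{a,k}=1\quad(k\in[N]),\qquad\qquad \sum_{k\in[N]}z_{a,k}=x_ix_j\quad(a=(i,j)\in U).
\end{equation}
Specifically, for each sum in \eqref{eq:system} we order its terms and introduce a new variable for every partial sum of two or more terms. Consecutive partial sums are linked by a $\mathrm{Sum}$ constraint. If $v$ is the variable for the complete sum, we add $\mathrm{One}(v)$ for an equation of the first kind and $\mathrm{And}(x_i,x_j,v)$ for one of the second kind. The structure $\bfx_N$ is connected and has $O(N^2)$ elements.

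\begin{theorem}\label{thm:sep}
Let $N$ be a positive integer that is not a square.
\begin{enumerate}
\item If $\bfx_N\to\bfy$, then $\las^2(\bfy,\bfa)$ has no rational solution.
\item $\las^t(\bfx_N,\bfa)$ is feasible for all $t$ with $2\le t\le\sqrt N/8$.
\end{enumerate}
\end{theorem}

Before giving the proof we draw the consequences.

\begin{corollary}\label{cor:sep}
\begin{enumerate}
\item For every $t\geq 2$ there is an instance $\bfx$ with $O(t^4)$ elements such that $\las^t(\bfx,\bfa)$ is feasible, but no chain of homomorphisms and $\equiv_6$-equivalences leads from $\bfx$ to $\bfa$.
\item There is a countable structure $\bfb$ such that $\pcsp(\bfa,\bfb)$ is solved by an $\equiv_6$-invariant algorithm and is in FPC, but is decided by no level of the Lasserre hierarchy. On instances with $m$ elements, the hierarchy needs level $\Omega(m^{1/4})$.
\end{enumerate}
\end{corollary}

\begin{proof}
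For (1), take $\bfx=\bfx_N$ with $N=64t^2+1$, and combine Theorem~\ref{thm:sep} with Corollary~\ref{cor:chain}.

For (2), let $\bfb$ be the disjoint union, over isomorphism types, of all finite structures $\bfy$ for which $\las^2(\bfy,\bfa)$ has a rational solution. One of these is $\bfa$, so $\bfa\to\bfb$. The algorithm of Theorem~\ref{thm:alg} with $t=2$ accepts whenever $\bfx\to\bfa$. Every instance that it accepts is one of the structures $\bfy$, and so maps to $\bfb$. Thus it solves $\pcsp(\bfa,\bfb)$.

Since $\bfx_N$ is connected, a homomorphism $\bfx_N\to\bfb$ would map it into a single $\bfy$, contrary to Theorem~\ref{thm:sep}(1). So $\bfx_N\not\to\bfb$, and Theorem~\ref{thm:sep}(2) gives the lower bound.
\end{proof}

Corollaries~\ref{cor:chain} and~\ref{cor:sep}(1) together show that chains are strictly more demanding than Lasserre feasibility, even if we allow an arbitrary loss in the level. The same is then true of every hierarchy that Lasserre subsumes, including Sherali-Adams.

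\subsection{Proof of Theorem~\ref{thm:sep}(1)}

By \eqref{eq:pull} it suffices to consider $\bfy=\bfx_N$. Let $y$ solve $\las^2(\bfx_N,\bfa)$. Define a linear functional $\pe$ on the polynomials of degree at most $4$ in the variables of $\bfx_N$, by letting the value of a monomial be its expectation under the corresponding local distribution of $y$.

By (L3), $\pe[f^2]\ge0$ whenever $f$ has degree at most $2$. Write each constraint as an equation $P=0$, where $P$ is $v-1$, $v_1+v_2-v_3$ or $v_1v_2-v_3$. Then (L1) gives $\pe[P]=0$ and $\pe[x_iP]=0$ for all $i$, because at most four variables are involved.

Let $s=\sum_ix_i$. The $\mathrm{Sum}$ constraints telescope. Counting $\sum_{a,k}z_{a,k}$ in two ways then shows that $s^2-N$ is a linear combination of the polynomials $P$. Therefore
\[
\pe[s^2]=N\qquad\text{and}\qquad\pe[s^3]=N\,\pe[s].
\]
Using $r^2=N$ and the fact that the $x_i$ take values in $\{0,1\}$, we obtain
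\begin{align*}
0&\le\pe[(s-r)^2]=2r\,\big(r-\pe[s]\big),\\
0&\le\sum_i\pe\big[(x_i(s-r))^2\big]=\pe[s(s-r)^2]=2N\,\big(\pe[s]-r\big).
\end{align*}
So $\sum_iy(x_i;1)=\pe[s]=\sqrt N$, and $y$ is not rational.\qed

\subsection{Proof of Theorem~\ref{thm:sep}(2)}

We define a functional that behaves as though $S$ were a random set of size $r$, equipped with a random bijection between $S\times S$ and $[N]$.

\paragraph{The knapsack functional.}
For $I\subseteq[n]$ let $x_I=\prod_{i\in I}x_i$. On the polynomials in the $x_i$, taken modulo $x_i^2=x_i$, define a linear functional by $K(x_I)=(r)_{|I|}/(n)_{|I|}$. For $|I|<n$ we have
\[
K(sx_I)=|I|\,K(x_I)+(r-|I|)\,K(x_I)=r\,K(x_I).
\]
Since $s^2-N=(s-r)(s+r)$, it follows that
\begin{equation}\label{eq:K}
K\big((s^2-N)f\big)=0\qquad\text{if }\deg f\le n-2 .
\end{equation}

\begin{theorem}[Grigoriev~\cite{Gri}]\label{thm:gri}
Let $e\le n/2$ be an integer with $e-1<r<n-e+1$. Then $K(f^2)\ge0$ for every polynomial $f$ of degree at most $e$.
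\end{theorem}

As $n\ge2r$, this applies to every $e\le r$.

\paragraph{Adding the bijection.}
Let $\cR$ be the algebra of real polynomials in the $x_i$ and the $z_{a,k}$, modulo the relations
\[
x_i^2=x_i,\qquad z_{a,k}^2=z_{a,k},\qquad z_{a,k}z_{a',k}=0\ \ (a\ne a'),\qquad z_{a,k}z_{a,k'}=0\ \ (k\ne k').
\]
It has a basis of monomials $x_Iz_\mu$, where $\mu\subseteq U\times[N]$ is a partial matching and $z_\mu=\prod_{(a,k)\in\mu}z_{a,k}$. Let $\cR_d$ be the span of the monomials with $|I|+2|\mu|\le d$, so that $\cR_d\cR_e\subseteq\cR_{d+e}$. Put $u_a=x_ix_j$ for $a=(i,j)$, and $u_\mu=\prod_{(a,k)\in\mu}u_a$. Define a linear functional on $\cR$ by
\[
L(x_Iz_\mu)=\frac{K(x_Iu_\mu)}{(N)_{|\mu|}} .
\]
Note that $L(1)=1$. The equations \eqref{eq:system} correspond to the elements
\[
\alpha_k=\sum_az_{a,k}-1,\qquad\beta_a=\sum_kz_{a,k}-u_a
\]
of $\cR_2$. Let $\cI_d$ be the span of all $f\alpha_k$ and $f\beta_a$ with $f\in\cR_{d-2}$.

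\begin{lemma}\label{le:ideal}
$L$ vanishes on $\cI_n$.
\end{lemma}

\begin{proof}
Let $f=x_Iz_\mu\in\cR_{n-2}$ and $\ell=|\mu|$. Note that $\ell<N$.

If $\mu$ covers $k$, then $f\alpha_k=0$. Otherwise, recall that $\sum_au_a=s^2$ and that $u_\mu u_a=u_\mu$ for the $\ell$ elements $a$ covered by $\mu$. By \eqref{eq:K},
\[
L\Big(f\sum_az_{a,k}\Big)=\frac{K\big(x_Iu_\mu(s^2-\ell)\big)}{(N)_{\ell+1}}=\frac{(N-\ell)\,K(x_Iu_\mu)}{(N)_{\ell+1}}=L(f).
\]

If $\mu$ covers $a$, then $f\sum_kz_{a,k}=f$ and $L(fu_a)=L(f)$. Otherwise exactly $N-\ell$ of the products $fz_{a,k}$ are non-zero, and
\[
L\Big(f\sum_kz_{a,k}\Big)=\frac{(N-\ell)\,K(x_Iu_\mu u_a)}{(N)_{\ell+1}}=L(fu_a).\qedhere
\]
\end{proof}

\begin{lemma}\label{le:psd}
Let $d=2\ell\le r/2$, where $\ell$ is a positive integer. Then $L(p^2)\ge0$ for all $p\in\cR_d$.
\end{lemma}

\begin{proof}
We first use symmetry to reduce to polynomials that involve only $\ell$ of the indices $k$. The symmetric group on $[N]$ acts on $\cR$ by permuting the second index of the $z_{a,k}$. This action preserves products, the subspace $\cR_d$ and the functional $L$. For $J\subseteq[N]$ with $|J|=\ell$, let $E_J:\cR_d\to\cR_d$ be the average of the permutations that fix $J$ pointwise, and let $T=\sum_JE_J$.

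For the inner product in which the monomials are orthonormal, each $E_J$ is an orthogonal projection. Every monomial of $\cR_d$ is fixed by some $E_J$. So if $E_Jp=0$ for all $J$, then $p$ is orthogonal to all monomials and $p=0$. Hence $T$ is positive definite, and $T^{-1/2}$ is a real polynomial in $T$.

The bilinear form $(p,q)\mapsto L(pq)$ is invariant under the group. Thus each $E_J$ is self-adjoint for this form too, and so is every polynomial in $T$. Setting $q=T^{-1/2}p\in\cR_d$, we get
\[
L(p^2)=L(q\cdot Tq)=\sum_JL\big((E_Jq)^2\big).
\]
It remains to show that each summand is non-negative.

Fix $J$ and consider a monomial $x_Iz_\mu\in\cR_d$. Let $\mu'$ consist of the pairs of $\mu$ whose second entry lies in $J$, and let $a_1,\dots,a_j$ be the first entries of the remaining pairs. Since $z_{a,k}z_{a',k}=0$ for $a\neq a'$,
\[
E_J(x_Iz_\mu)=\frac{x_Iz_{\mu'}}{(N-\ell)_j}\prod_{i=1}^j\sum_{k\notin J}z_{a_i,k}.
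\]
Each factor $\sum_{k\notin J}z_{a,k}$ equals $\beta_a+u_a-\sum_{k\in J}z_{a,k}$. Therefore $E_Jq$ is congruent modulo $\cI_d$ to some $g\in\cR_d$ that involves only the $x_i$ and the $z_{a,k}$ with $k\in J$. Then $(E_Jq)^2-g^2\in\cI_{2d}$. Also $g^2\prod_{k\in J}(1+\alpha_k)-g^2\in\cI_{3d}$. As $3d\le n$, Lemma~\ref{le:ideal} gives
\[
L\big((E_Jq)^2\big)=L\Big(g^2\prod_{k\in J}\sum_az_{a,k}\Big)=\sum_\mu L(z_\mu g^2),
\]
where $\mu$ ranges over the partial matchings whose set of second entries is exactly $J$.

For such a $\mu$ we have $z_\mu g=z_\mu g_\mu$, where $g_\mu$ is obtained from $g$ by setting $z_{a,k}$ to $1$ if $(a,k)\in\mu$ and to $0$ otherwise. It is a polynomial in the $x_i$ of degree at most $d$. Since $u_\mu$ is idempotent,
\[
L(z_\mu g^2)=\frac{K(u_\mu g_\mu^2)}{(N)_\ell}=\frac{K\big((u_\mu g_\mu)^2\big)}{(N)_\ell}.
\]
The degree of $u_\mu g_\mu$ is at most $2d\le r$, so this is non-negative by Theorem~\ref{thm:gri}.
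\end{proof}

\paragraph{The solution.}
Let $2\le t\le r/8$, so that Lemma~\ref{le:psd} applies with $d=4t$. Associate with each variable $v$ of $\bfx_N$ an element $p_v\in\cR_2$: the variable itself if it is an $x_i$ or a $z_{a,k}$, and otherwise the partial sum that it represents. The terms of a partial sum are pairwise orthogonal idempotents, so every $p_v$ is idempotent. Put $p_v^1=p_v$ and $p_v^0=1-p_v$. For a tuple $\bv$ of at most $2t$ variables and a Boolean tuple $\ba$ of the same length, define
\[
e(\bv;\ba)=\prod_ip_{v_i}^{a_i}\in\cR_{4t},\qquad y(\bv;\ba)=L\big(e(\bv;\ba)\big).
\]

For fixed $\bv$, the elements $e(\bv;\ba)$ are idempotents that sum to $1$. So $y(\bv;\cdot)$ is a probability distribution by Lemma~\ref{le:psd}. If $\ba$ gives two different values to one variable, then $e(\bv;\ba)=0$. Suppose instead that $\ba$ violates a constraint $P=0$ all of whose variables occur in $\bv$. Substituting $p_v$ for each $v$ in $P$ gives an element $\hat P$ that is equal to $0$, to some $\alpha_k$ or to some $-\beta_a$. Since $p_v\,p_v^b=b\,p_v^b$ for $b\in\{0,1\}$, we have
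\[
P(\ba)\,e(\bv;\ba)=\hat P\,e(\bv;\ba)\in\cI_{4t+2}\subseteq\cI_n .
\]
As $P(\ba)\ne0$, Lemma~\ref{le:ideal} gives $y(\bv;\ba)=0$. This proves (L1).

The identities (L2) already hold in $\cR$ for the elements $e(\bv;\ba)$. Finally, for any vector $c$ indexed by $X_N^t\times A^t$,
\[
c^TM(y)c=L\Big(\Big(\sum_{\bv,\ba}c_{\bv,\ba}\,e(\bv;\ba)\Big)^2\Big)\ge0
\]
by Lemma~\ref{le:psd}, which is (L3).\qed

\end{document}
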